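\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\Sy}{\mathcal S}

\begin{document}

\title[Wave groups on convex domains]{Time-dependent loss of derivatives for wave groups on real-analytic convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the Dirichlet or Neumann Laplacian on a bounded convex planar domain, and let $\alpha_p(t)$ be the number of derivatives that $e^{it\sqrt L}$ loses on $L^p$. In the whole plane the loss is $|1/2-1/p|$, by the theorem of Peral and Miyachi. We prove that this estimate fails on \emph{every} real-analytic convex domain whose curvature vanishes somewhere, for example on $\{y_1^4+y_2^4<1\}$. More precisely, for $1<p<\infty$ and $t\ne0$,
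\[
2\Big|\frac12-\frac1p\Big|-\frac{C}{\sqrt{|t|}}\ \le\ \alpha_p(t)\ \le\ \Big(2-\frac{c}{1+|t|}\Big)\Big|\frac12-\frac1p\Big|.
\]
Thus the sharp Sobolev exponent depends on time. It tends to the exponent given by the Sobolev embedding theorem and never reaches it. As an application we determine the orders for which all Riesz means of the wave group are bounded on $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1. Background.}
On $L^p(\R^n)$, $1<p<\infty$, the Schr\"odinger group loses exactly $2n|1/2-1/p|$ derivatives \cite{Mi2}. Chen, Duong, Li and Yan \cite{CDLY} proved the same endpoint estimate for every non-negative self-adjoint operator on a doubling space whose heat kernel has a Gaussian upper bound. In particular, a boundary causes no additional loss for the Schr\"odinger group.

The corresponding estimate for the wave group is
\begin{equation}\label{PM}
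\big\|(I+L)^{-\alpha/2}e^{it\sqrt L}f\big\|_p\le C_t\|f\|_p,\qquad \alpha\ge (n-1)\Big|\frac12-\frac1p\Big|.
\end{equation}
Peral \cite{P} and Miyachi \cite{Mi1} proved it on $\R^n$. Seeger, Sogge and Stein \cite{SSS} proved it on closed manifolds, and Smith and Sogge \cite{SS} outside a strictly convex obstacle. The factor $n-1$ has a geometric origin: a wave issued from a point is concentrated near a hypersurface of finite area.

Inside a convex domain, a ray can be reflected arbitrarily often in a bounded time. This is known to cause losses in Strichartz and dispersive estimates; see \cite{BSS,Iv,ILLP,IS}. Those results concern gain of integrability and do not decide \eqref{PM}. The purpose of this paper is to show that \eqref{PM} is false for a large and explicit class of convex domains, and to describe how it fails.

\medskip
\noindent{\bf 1.2. Assumptions and main results.}
We make the following assumption throughout.
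\begin{itemize}
\item[(F)] $\Omega\subset\R^2$ is a bounded convex domain with $C^\infty$ boundary. The curvature $\kappa$ of $\partial\Omega$ has at least one zero, and all its zeros have finite order.
\end{itemize}
A bounded convex domain with real-analytic boundary satisfies (F) unless its curvature is everywhere positive. Let $L=-\Delta$ on $\Omega$, with either the Dirichlet or the Neumann condition. For $1<p<\infty$ put
\[
\alpha_p(t)=\inf\big\{\alpha\ge0:\ (I+L)^{-\alpha/2}e^{it\sqrt L}\ \text{is bounded on }L^p(\Omega)\big\}.
\]
The Sobolev embedding gives $\alpha_p(t)\le2|1/2-1/p|$. This uses only that $e^{it\sqrt L}$ is a bounded function of $L$. Our main result says that, as $t\to\infty$, nothing better is true.

\begin{thm}\label{lower}
Assume {\rm(F)}. There is a constant $C=C(\Omega)$ such that
\[
\alpha_p(t)\ge 2\Big|\frac12-\frac1p\Big|-\frac{C}{\sqrt{|t|}},\qquad 1<p<\infty,\quad t\ne0.
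\]
\end{thm}

At each fixed time, however, there is a gain.

\begin{thm}\label{upper}
Assume {\rm(F)}. There is a constant $c=c(\Omega)>0$ such that
\[
\alpha_p(t)\le\Big(2-\frac c{1+|t|}\Big)\Big|\frac12-\frac1p\Big|,\qquad 1<p<\infty,\quad t\in\R.
\]
\end{thm}

The next statement follows at once from the two theorems.

\begin{cor}\label{cor}
Assume {\rm(F)}, and let $1<p<\infty$, $p\neq2$.
\begin{itemize}
\item[(a)] Estimate \eqref{PM} fails, by a positive number of derivatives, for all large $|t|$.
\item[(b)] The function $t\mapsto\alpha_p(t)$ takes infinitely many values.
\item[(c)] $(I+L)^{-\alpha/2}e^{it\sqrt L}$ is bounded on $L^p(\Omega)$ for every $t$ if and only if $\alpha\ge2|1/2-1/p|$.
\end{itemize}
\end{cor}

We apply this to the Riesz means of the wave group, defined as in \cite{Sj} by
\[
I_\alpha(t)=\alpha t^{-\alpha}\int_0^t(t-r)^{\alpha-1}e^{-ir\sqrt L}\,dr,\qquad \alpha,t>0.
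\]

\begin{thm}\label{riesz}
Assume {\rm(F)}, and let $1<p<\infty$ and $\alpha>0$. Then $I_\alpha(t)$ is bounded on $L^p(\Omega)$ for every $t>0$ if and only if $\alpha\ge2|1/2-1/p|$.
\end{thm}

\medskip
\noindent{\bf 1.3. Comments on the results and methods of the proof.}
The domains are not constructed for the purpose: a single flat point is enough. Neither analyticity nor the absence of segments in $\partial\Omega$ prevents the loss.

A ray making a small angle $\ep$ with the boundary is reflected about $1/\ep$ times between two visits to a flat point. Along the curved arcs it keeps Lazutkin's adiabatic invariant \cite{La}, and the dynamics is a shear. At a flat point the invariant changes by a bounded factor that depends on the ray. The next shear therefore cuts each sheet of the wave front into about $1/\ep$ sheets. After $M$ flat points there are about $\ep^{-M}$ sheets, and at frequency $\lambda\approx\ep^{-M}$ they are numerous enough to fill a region of almost full dimension.

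The non-degeneracy needed for this is Lemma~\ref{nondeg}. It combines scale invariance with Mather's observation \cite{Ma} that the second variation of length has the wrong sign at a reflection with zero curvature. The trajectories are then found as in an anti-integrable limit \cite{AA}.

To each trajectory we attach an approximate solution by geometrical optics, in the spirit of Ikawa \cite{Ik}. A single WKB beam cannot follow an expansion larger than $\lambda^{1/2}$. We reach almost $\lambda$ by placing the narrowest part of the beam near the middle of the trajectory and propagating in both time directions. The beams focus at one point at time $0$ and are nearly disjoint at time $t$. The comparison of the two configurations goes back to Fefferman \cite{F}, and the overlap is estimated by C\'ordoba's argument \cite{Co}.

We do not close the gap between the rates $|t|^{-1/2}$ and $|t|^{-1}$. We also do not treat higher dimensions or domains of positive curvature.

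Section 2 studies the billiard, and Section 3 constructs the beams. Theorems \ref{lower}, \ref{upper} and \ref{riesz} are proved in Sections 4, 5 and 6.

\medskip
\noindent{\bf List of notations.}

\noindent$\bullet$ $e(\omega)=(\cos\omega,\sin\omega)$, and $\partial_\nu$ is the inward normal derivative.

\noindent$\bullet$ A constant $C$ \emph{in an exponent} depends only on $\Omega$. Multiplicative constants, including those in $\lesssim$, $\sim$ and $O(\cdot)$, may also depend on $t$ and on the Lebesgue exponent. The symbol $o(1)$ refers to $\ep\to0$.

\noindent$\bullet$ A function is \emph{negligible} if it is $O(\lambda^{-K})$ with all its derivatives, for every $K$. The small parameters $\ep$ and $\theta$ will be fixed negative powers of $\lambda$.

\noindent$\bullet$ For $\phi\in C_0^\infty(0,\infty)$ we write $\Lambda_p(\lambda)=\|e^{it\sqrt L}\phi(\sqrt L/\lambda)\|_{p\to p}$.

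\section{Billiard trajectories near the boundary}

\noindent{\bf 2.1. Passage through a flat point.}
Let $z(s)$, $s\in\R$, be the counterclockwise parametrization of $\partial\Omega$ by arclength. Write $z'=e(\psi)$, so that $\kappa=\psi'$. A trajectory is recorded by its reflection points $z(s_j)$ and by the angles $\vartheta_j\in(0,\pi)$ between $z'(s_j)$ and the outgoing chord. The billiard map preserves $ds\wedge d\cos\vartheta$.

We take trajectories near the boundary to run counterclockwise; the other orientation is symmetric. The reflection law is
\begin{equation}\label{EL}
\partial_2h(s_{j-1},s_j)+\partial_1h(s_j,s_{j+1})=0,
\end{equation}
where
\begin{equation}\label{h}
h(s,s')=s'-s-|z(s')-z(s)|=\frac{2\iint_{[s,s']^2}\sin^2\frac{\psi(u)-\psi(u')}2\,du\,du'}{s'-s+|z(s')-z(s)|}.
\end{equation}
Let $x(s)=\int_0^s\kappa^{2/3}$ be Lazutkin's variable, and put $x_j=x(s_j)$ and $d_j=x_{j+1}-x_j$. Let $\rho(x)$ be the distance, in this variable, to the zeros of $\kappa$. By (F), a short chord of length $\ell$ has $\ell^C\lesssim d_j\lesssim\ell$ and meets the boundary at angles $\gtrsim\ell^C$.

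Let $s_*$ be a zero of $\kappa$, of order $k$, and put $x_*=x(s_*)$. The order $k$ is even. We rescale by
\[
s=s_*+\mu\sigma,\qquad x=x_*+\ep X,\qquad \mu=\ep^{3/(2k+3)}.
\]
By \eqref{h}, $\ep^{-3}h$ is $(\sigma'-\sigma)^3$ times a smooth function of $(\mu,\sigma,\sigma')$. At $\mu=0$ it equals
\[
h_0(\sigma,\sigma')=\frac12\int_\sigma^{\sigma'}(\psi_0-\overline\psi_0)^2,\qquad \psi_0'(\sigma)=\kappa_0(\sigma)=\kappa_*\sigma^k,
\]
where $\kappa_*>0$ and $\overline\psi_0$ is the mean of $\psi_0$ on $[\sigma,\sigma']$.

We call the system \eqref{EL} with $h_0$ in place of $h$ the \emph{model}, and regard it as the case $\ep=0$. With $\ell_j=\sigma_{j+1}-\sigma_j$, its reflection law reads
\begin{equation}\label{law}
\vartheta_j:=\int_0^{\ell_j}\Big(1-\frac u{\ell_j}\Big)\kappa_0(\sigma_j+u)\,du=\int_0^{\ell_{j-1}}\Big(1-\frac u{\ell_{j-1}}\Big)\kappa_0(\sigma_j-u)\,du .
\end{equation}
The model is invariant under dilations, and in it $X$ is a constant multiple of $\operatorname{sgn}(\sigma)|\sigma|^{(2k+3)/3}$.

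A pair $\zeta=(\sigma_0,\sigma_1)$ with $\sigma_0<\sigma_1$ determines a trajectory for each small $\ep\ge0$. For fixed $j$, the point $\sigma_j$ is a smooth function of $(\mu,\zeta)$. We put $V_j=X_{j+1}-X_j$.

\begin{lemma}\label{laz}
If $d_{j-1}/\rho(x_j)$ is sufficiently small, then
\[
d_j=d_{j-1}+d_{j-1}^4F(x_j,d_{j-1}),\qquad |\partial_x^a\partial_d^bF|\le C_{ab}\,\rho(x)^{-3-a-b}.
\]
The same holds in the model, with $X,V,|X|$ in place of $x,d,\rho$.
\end{lemma}

\begin{proof}
Suppose first that $\rho(x_j)\sim1$, and regard $h$ as a function of $(x,x')$. By \eqref{h}, $h/(x'-x)^3$ extends to a smooth symmetric function equal to $1/24$ on the diagonal. Hence
\[
h=\tfrac1{24}(x'-x)^3\big(1+(x'-x)^2a(x,x')\big)
\]
with $a$ smooth. It follows that $\partial_2h(x-d,x)=g(x,d)^2/8$, where $g$ is smooth and $g=d+g_3(x)d^3+O(d^4)$. The extension of $h$ is antisymmetric, so \eqref{EL} becomes $g(x_j,d_{j-1})=-g(x_j,-d_j)$. This gives the claim.

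If $\rho(x_j)$ is small, rescale at the nearest zero with $\ep=\rho(x_j)$. The same argument applies to $\ep^{-3}h$ near $|X|=1$, uniformly in $\mu\ge0$.
\end{proof}

\begin{lemma}\label{pass}
There are smooth positive functions $V_\pm$ on $\{\sigma_0<\sigma_1\}$ with the following property. Let $\zeta$ range over a compact set, and let $\ep\ge0$ be small. Consider the indices $j$ for which $x_j$ lies in a fixed compact subinterval of the open interval bounded by the two zeros adjacent to $x_*$ (all $j$, if $\ep=0$).

For large $|j|$, the functions $X_j/j$ and $V_j$ of $\zeta$ are bounded in $C^\infty$. Both tend to $V_\pm$ in $C^\infty$ as $\ep\to0$ and $j\to\pm\infty$.
\end{lemma}

We call such a piece of trajectory a \emph{passage}.

\begin{proof}
We treat $j>0$ and begin with the model. By \eqref{law}, $\ell_j\ge\ell_{j-1}$ if $\sigma_j\le0$, and $\ell_j\le\ell_{j-1}$ if $\sigma_j\ge0$. So $\sigma_j$ becomes positive. It has no finite limit, since Lemma~\ref{laz} would then give $V_{j+1}\ge V_j-CV_j^4$, and the steps would not be summable. Therefore $\sigma_j\to\infty$ and $V_j/X_j\to0$.

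For large $j$, Lemma~\ref{laz} now gives $X_{j+1}/V_{j+1}\ge X_j/V_j+1/2$. Thus $V_j/X_j=O(1/j)$ and $V_{j+1}/V_j=1+O(j^{-3})$. So $V_j$ has a positive limit $V_+(\zeta)$, and $X_j/j$ has the same limit.

Now let $\ep\ge0$. In the stated range $\rho(x_j)\sim\ep|X_j|$. Hence, for $V\sim1$ and large $|X|$,
\begin{equation}\label{rec}
V_{j+1}=V_j+f(X_{j+1},V_j),\qquad|\partial_X^a\partial_V^bf|\lesssim|X|^{-3-a}.
\end{equation}
Fix $\zeta^0$, let $v=V_+(\zeta^0)$, and put $Z_j=(X_j/j,V_j)$. Then
\[
Z_{j+1}=\begin{pmatrix}\frac j{j+1}&\frac1{j+1}\\0&1\end{pmatrix}Z_j+E_j(Z_j),
\]
where $E_j=O(j^{-3})$ in $C^\infty([v/2,2v]^2)$. The matrices are stochastic.

Choose $R$ large, and then $(\zeta,\ep)$ so close to $(\zeta^0,0)$ that $Z_R$ is close to $(v,v)$. By induction, $Z_j$ stays in $[v/2,2v]^2$. Differentiating the recursion and applying Gronwall's inequality bounds the derivatives of $Z_j$, one order at a time. It follows that $V_j-V_{j'}=O(j'^{-2})$ in $C^\infty$ for $j\ge j'\ge R$. Since $V_{j'}$ converges as $\ep\to0$ for each fixed $j'$, we obtain the assertion for $V_j$. The assertion for $X_j/j$ follows by averaging.
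\end{proof}

The next lemma is needed only for Theorem~\ref{upper}.

\begin{lemma}\label{all}
Let $T\ge1$, let $\ep$ be small depending on $T$, and put $\theta=\ep^{CT}$ with $C$ large. A trajectory of length at most $T$ that contains a chord of length at least $\ep$ has at most $1/\theta$ reflections, all with $\sin\vartheta_j\ge\theta$. In the coordinates $(s,\cos\vartheta)$, the iterates of the billiard map along it have derivatives of order $l\ge1$ bounded by $C_l\theta^{-l}$.
\end{lemma}

\begin{proof}
Consider a chord with a small step $d$, and follow the trajectory, forwards or backwards, towards the nearest zero. Let $\delta>0$ be a small constant. As long as $d_j\le\delta\rho(x_j)$, the steps stay comparable to $d$. This follows from Lemma~\ref{laz}, because
\[
\sum\Big(\frac{d_j}{\rho(x_j)}\Big)^3\lesssim d^2\int_{\rho\gtrsim d/\delta}\rho^{-3}\,dx\lesssim\delta^2 .
\]
At the first index where the condition fails, rescale by the current step. The resulting $\zeta$ lies in a fixed compact set. So the chord belongs to a passage in which all steps are comparable to $d$.

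The trajectory therefore splits into $O(T)$ pieces. Each piece is part of a passage or is a single chord of length $\gtrsim1$. The step changes by a bounded factor on each piece, so all steps are at least $\ep^C$. This gives the first two assertions.

Within a passage, Lemma~\ref{pass} bounds the $l$th derivatives of $\zeta\mapsto(s_j,\cos\vartheta_j)$ by $C_l\ep^{-Cl}$. By preservation of area, the Jacobian of this map is at least $\ep^C$, so the inverse obeys bounds of the same form. Composing $O(T)$ such maps completes the proof.
\end{proof}

By continuity, bounds of the same form hold for all initial states within a distance $\theta^C$ of the given one.

\medskip
\noindent{\bf 2.2. Expansion at a flat point.}
A model trajectory with $\sigma_0=0$ satisfies $\sigma_{-j}=-\sigma_j$. Let $\zeta^*$ be the one for which $V_+=V_-=1$.

\begin{lemma}\label{nondeg}
The differentials $dV_+$ and $dV_-$ are independent at $\zeta^*$. If $\xi\ne0$ and $dV_-(\xi)=0$, then the variation $\dot\sigma_j=d\sigma_j(\xi)$ of the model trajectory is non-zero for every $j$.
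\end{lemma}

\begin{proof}
Differentiating \eqref{EL} for $h_0$ gives the Jacobi equation
\[
Q_{j-1}\dot\sigma_{j-1}+Q_j\dot\sigma_{j+1}=P_j\dot\sigma_j,
\]
where
\[
Q_j=\frac{\vartheta_j\vartheta_{j+1}}{\ell_j}>0,\qquad P_j=2\kappa_0(\sigma_j)\vartheta_j-\vartheta_j^2\Big(\frac1{\ell_{j-1}}+\frac1{\ell_j}\Big).
\]
Since $\kappa_0(\sigma_0)=0$, we have $P_0<0$.

By dilation invariance, the sequence $\sigma_j$ itself solves the Jacobi equation. The dilation changes $V_-$, so $dV_-\neq0$, and $\dot\sigma_j$ is not a multiple of $\sigma_j$. The constant Wronskian $W=Q_j(\dot\sigma_j\sigma_{j+1}-\dot\sigma_{j+1}\sigma_j)$ is therefore non-zero. We may assume that $W>0$.

It follows that $\dot\sigma_j/\sigma_j$ is strictly decreasing on $j\le-1$ and on $j\ge1$. By Lemma~\ref{pass} and the formula for $X$,
\[
\lim_{j\to\pm\infty}\frac{\dot\sigma_j}{\sigma_j}=\frac3{2k+3}\,dV_\pm(\xi).
\]
The limit at $-\infty$ is zero, so $\dot\sigma_j>0$ for $j\le-1$. Also $\dot\sigma_0>0$, because $W=Q_0\dot\sigma_0\sigma_1$. The equation at $j=0$ now gives
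\[
Q_0\dot\sigma_1=P_0\dot\sigma_0-Q_{-1}\dot\sigma_{-1}<0 .
\]
So $\dot\sigma_j/\sigma_j$ is negative and decreasing for $j\ge1$, and $dV_+(\xi)<0$.
\end{proof}

For a variation of a passage with $\zeta$ near $\zeta^*$, write $J_j=\dot X_j$ for $j\ne0$, $J_0=\dot\sigma_0$, and $D_j=\dot V_j$.

\begin{lemma}\label{jac}
Consider a passage with $\zeta=\zeta^*+o(1)$ and indices $-n^-\le j\le n^+$, where $n^\pm\sim1/\ep$.
\begin{itemize}
\item[(a)] If $|J|+|D|/\ep\le1$ at one end, then $|\dot\zeta|\lesssim1$, and $|J|+|D|/\ep\lesssim1/\ep$ at the other end.
\item[(b)] If $J=1$ and $0\le D\lesssim\ep$ at $j=-n^-$, then $|\dot\zeta|\sim1$ and $|J_j|\sim1+\max(j,0)$ for all $j$. Moreover, $D/J=(1+o(1))/n^+$ at $j=n^+$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry we start at $j=-n^-$, with data $(J,D)$. Let $R$ be a large constant, and let $K$ be the maximum of $|J_j|+|jD_j|$ over $-n^-\le j\le-R$. Linearizing \eqref{rec} and summing gives, in this range,
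\[
|D_j-D|\lesssim K|j|^{-3},\qquad |J_j-J-(j+n^-)D|\lesssim KR^{-2}.
\]
Hence $K\lesssim1$, and in case (b) we have $J_j\sim1$ in this range. The map $\zeta\mapsto(X_{-R},V_{-R})$ is a diffeomorphism with uniform bounds. So $|\dot\zeta|\lesssim1$, and $|\dot\zeta|\sim1$ in case (b). Part (a) now follows from Lemma~\ref{pass}.

In case (b), Lemma~\ref{pass} gives $dV_-(\dot\zeta)=D+o(1)=o(1)$. By Lemma~\ref{nondeg}, $|dV_+(\dot\zeta)|\sim1$, and $|J_j|\sim1$ on any fixed range of $j$. Finally, $J_j/j$ and $D_j$ are close to $dV_+(\dot\zeta)$ for large $j$, again by Lemma~\ref{pass}.
\end{proof}

\medskip
\noindent{\bf 2.3. Many trajectories with the same endpoints.}
Fix a large $t>0$. Choose $s^-$ and $s^+=s^-+t$ so that neither is a zero of $\kappa$. Let $x^{(1)}<\dots<x^{(M)}$ be the positions of the zeros between them. The ratio $M/t$ is bounded below by a positive constant depending only on $\Omega$. Put
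\[
s_\ep^+=s^++\tfrac14\ep\,\kappa(s^+)^{-2/3},\qquad x^{(0)}=x(s^-),\qquad x^{(M+1)}=x(s^+_\ep),
\]
and let $\mathcal L_i=x^{(i+1)}-x^{(i)}$ and $n_0=\lfloor\mathcal L_0/\ep\rfloor$. Define
\[
\Gamma=\big\{\gamma=(n_1,\dots,n_M)\in\mathbb N^M:\ |\ep n_i-\mathcal L_i|\le1/|\log\ep|\ \text{ for all }i\big\}.
\]
For small $\ep$ we have $\ep^{1-M}\le\#\Gamma\le\ep^{-M}$.

\begin{lemma}\label{exist}
For each $\gamma\in\Gamma$ there is a trajectory from $z(s^-)$ to $z(s_\ep^+)$ which consists of $M$ passages with $\zeta_i=\zeta_i^*+o(1)$. It has $n_i$ chords between the reflections nearest to $x^{(i)}$ and to $x^{(i+1)}$. After length $t$ it has covered the fraction $3/4+o(1)$ of its last chord. All of this is uniform in $\gamma$.
\end{lemma}

\begin{proof}
For $1\le i<M$ write $n_i=n_i^++n_{i+1}^-$ with $n_i^+=\lfloor n_i/2\rfloor$. Put $n_1^-=n_0$ and $n_M^+=n_M$. The passages $i$ and $i+1$ share a chord if
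\[
V^i_{n_i^+}(\zeta_i)=V^{i+1}_{-n^-_{i+1}}(\zeta_{i+1}),\qquad
\frac{X^i_{n_i^+}(\zeta_i)-X^{i+1}_{-n^-_{i+1}}(\zeta_{i+1})}{n_i}=\frac{\mathcal L_i}{\ep n_i}.
\]
The conditions at the endpoints are
\[
-\frac{X^1_{-n_0}(\zeta_1)}{n_0}=\frac{\mathcal L_0}{\ep n_0},\qquad \frac{X^M_{n_M}(\zeta_M)}{n_M}=\frac{\mathcal L_M}{\ep n_M}.
\]
By Lemma~\ref{pass}, these $2M$ equations converge in $C^1$ near $(\zeta_1^*,\dots,\zeta_M^*)$. The limit system is linearly equivalent to the uncoupled system $V_+^i(\zeta_i)=V^i_-(\zeta_i)=1$, $1\le i\le M$. By Lemma~\ref{nondeg}, the inverse function theorem gives the required solution.

Each chord has $h=O(\ep^3)$, so the total length is $s^+_\ep-s^-+O(\ep^2)$. The last chord has length $(1+o(1))\ep\kappa(s^+)^{-2/3}$. This proves the last assertion.
\end{proof}

We call this the \emph{central trajectory} of $\gamma$, and extend it by one chord before $z(s^-)$. Fix an integer $m$ with $M/2\le m<M$. The chord shared by the passages $M-m$ and $M-m+1$ will be called the \emph{waist}. Moving the initial point of the waist while keeping its step $V$ fixed produces a one-parameter family of trajectories, the \emph{family of $\gamma$}.

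\begin{lemma}\label{fam}
In the $i$th passage, the family of $\gamma$ contains a curve $\zeta_i(u_i)$, $|u_i|\le\ep$, which is parametrized by arclength and bounded in $C^\infty$. The value $u_i=0$ gives the central trajectory. Along this curve the conclusions of Lemma~\ref{jac}(b) hold, with reversed orientation if $i\le M-m$.

If $i$ and $i'$ are consecutive passages on the same side of the waist, and $i'$ is the farther one, then $u_i$ is a function of $u_{i'}$ which is bounded in $C^\infty$, and $|du_i/du_{i'}|\sim\ep$.
\end{lemma}

\begin{proof}
We argue forwards; the backward case is symmetric. Suppose that the family enters a passage as a curve $V=G(x)$, with $G$ bounded in $C^\infty$ and $G'\ge0$. At the waist this holds with $G$ constant. In terms of $\zeta$, the curve is
\[
V_{-n^-}(\zeta)-G\big(x^{(i)}+\ep X_{-n^-}(\zeta)\big)=0 .
\]
By Lemma~\ref{pass}, the left side is bounded in $C^\infty$, and its differential is $(1+\ep n^-G')\,dV_-+o(1)$. So the curve is bounded in $C^\infty$.

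Since $D=\ep G'J$ at the entrance, Lemma~\ref{jac}(b) applies. It gives $|dx/du_i|\sim\ep$ at the entrance and $|dx/du_i|\sim1$ at the exit. The exit curve is therefore again a graph $V=G(x)$ which is bounded in $C^\infty$, with $G'=D/(\ep J)>0$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{sep}
Let $\gamma\ne\gamma'$, and take one member of each of the two families, with $|u_M|\le\ep^2$. If their last chords meet, they do so at an angle of at least $\ep^{M+C}$.
\end{lemma}

\begin{proof}
Since $M-m\le m$, Lemma~\ref{fam} gives $|u_i|\lesssim\ep^2$ for all $i$. So along each of the two members, the numbers of chords between the reflections nearest to the $x^{(i)}$ are those of its central trajectory.

Suppose that the angle is less than $\ep^{M+C}$, with $C$ large. Then the final states differ by at most $\ep^{M+1}$ in the norm $|X|+|V|/\ep$. Join them by a segment, and move the segment backwards through the passages of the first trajectory. By Lemma~\ref{jac}(a) and continuity, its length grows by a factor $O(1/\ep)$ in each passage, and its length in each variable $\zeta_i$ is $O(\ep)$. Hence the reflections nearest to $x^{(M)},\dots,x^{(1)}$ occur at the same numbers of steps from the end on both trajectories. This means that $\gamma=\gamma'$.
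\end{proof}

\section{Geometrical optics with many reflections}

\noindent{\bf 3.1. Beams.}
Let $\theta>0$ be small. A family of trajectories $(s_j(u))_{0\le j\le N}$, $|u|\le\theta$, is \emph{$\theta$-tame} if
\[
N\le\theta^{-1},\qquad\sin\vartheta_j\ge\theta,\qquad|s_j'|\ge\theta,\qquad|s_j^{(l)}|\le C_l\theta^{-l}\quad(l\ge1).
\]
An \emph{eikonal} is a sequence of functions $S_j(u)$ such that
\[
S_j'=s_j'\cos\vartheta_j,\qquad S_{j+1}=S_j+|z(s_{j+1})-z(s_j)|.
\]
By the reflection law it exists, and it is unique up to one additive constant. Put $\omega_j=\psi(s_j)+\vartheta_j$ and
\[
y_j(u,r)=z(s_j)+r\,e(\omega_j),\qquad Y_j(u,r)=\partial_uy_j\cdot e'(\omega_j)=r\omega_j'-s_j'\sin\vartheta_j .
\]
At the far end of the chord, $Y_j=s_{j+1}'\sin\vartheta_{j+1}$.

We consider frequencies $\tau\sim\lambda$. Let $\Sy(w)$ be the class of functions $a(u,\tau)$ that are supported in $|u|\lesssim w$ and satisfy $|\partial_u^l\partial_\tau^{l'}a|\le C_{ll'}w^{-l}\lambda^{-l'}$. Let $A$ be a large constant, and assume that
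\begin{equation}\label{par}
w\le\theta^{3A},\qquad\lambda w^2\ge\theta^{-A}.
\end{equation}
Fix $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $a_j\in\Sy(w)$ define
\begin{equation}\label{v}
v_j(y,\tau)=\frac\tau{2\pi}\iint e^{i\tau\Phi_j}\chi\Big(\frac{\omega-\omega_j(0)}{\theta^{2A}}\Big)\,a_j(u,\tau)\,|s_j'\sin\vartheta_j|^{1/2}\,d\omega\,du,
\end{equation}
where $\Phi_j=(y-z(s_j(u)))\cdot e(\omega)+S_j(u)$. Then $(\Delta+\tau^2)v_j=0$ on $\R^2$. A change of the parameter $u$ leaves $v_j$ unchanged, provided that $a_j|du|^{1/2}$ is kept fixed.

We write $\B v=v|_{\partial\Omega}$ in the Dirichlet case and $\B v=\lambda^{-1}\partial_\nu v$ in the Neumann case.

\begin{prop}\label{wkb}
For every sufficiently large $A$ the following statements hold, uniformly in $j$ and for bounded $y$ and $t$.
\begin{itemize}
\item[(a)] The function $v_j$ is negligible at distance $\ge\theta^A$ from the line $y_j(0,\R)$. If $\eta\in C_0^\infty(0,\infty)$, then $\int e^{-i\tau t}v_j\,\eta(\tau/\lambda)\,d\tau$ is negligible at distance $\ge2\theta^A$ from the point $y_j(0,t-S_j(0))$.
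\item[(b)] Suppose that $|Y_j(0,r_0)|\ge\theta^3$. Within distance $\theta^{A/2}$ of $y_j(0,r_0)$, the pair $(u,r)$ is a system of coordinates. There, up to a negligible error,
\[
v_j=e^{i\tau(S_j(u)+r)}|Y_j|^{-1/2}\big(c_j\,a_j+\theta^2b\big),
\]
where $c_j$ is a constant of modulus one and $b$ is bounded in $\Sy(w)$, uniformly in $r$. The same holds for $(i\tau)^{-1}\nabla v_j$, with $c_ja_j$ replaced by $c_ja_je(\omega_j)$.
\item[(c)] If one amplitude $a\in\Sy(w)$ is given, the others can be chosen in $c_j'a+\theta\Sy(w)$, with constants $|c'_j|=1$, so that $\B(v_{j-1}+v_j)$ is negligible within distance $\theta^{A/2}$ of $z(s_j(0))$ for $0<j<N$. Instead of an amplitude, one may prescribe $\B v_0=e^{i\tau S_0}b$ near $z(s_0(0))$, up to a negligible error, where $b\in\Sy(w)$. The amplitudes then lie in $\theta^{-C}\Sy(w)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) In the first case, $|\partial_\omega\Phi_j|\ge\theta^A/2$ on the support of the integrand. Each integration by parts in $\omega$ gains $(\lambda\theta^{3A})^{-1}\le\theta$. In the second case we may assume that $y$ is within $\theta^A$ of the line. Then $|\Phi_j-t|\ge\theta^A/2$, and we integrate by parts in $\tau$.

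(b) The critical points of $\Phi_j$ are given by $\omega=\omega_j(u)$ and $y=y_j(u,r)$. At such a point $\Phi_j=S_j(u)+r$, and
\[
\partial_\omega^2\Phi_j=-r,\qquad\partial_u\partial_\omega\Phi_j=s_j'\sin\vartheta_j,\qquad\partial_u^2\Phi_j=-\omega_j's_j'\sin\vartheta_j.
\]
The Hessian determinant is $Y_js_j'\sin\vartheta_j$, which has modulus $\gtrsim\theta^5$. The derivatives of $\Phi_j$ of order $l$ are $O(\theta^{-Cl})$. Hence the Morse lemma applies on a ball of radius $\theta^C$, with coordinates that obey bounds of the same form. For large $A$, this ball contains both the critical point and the support of the integrand.

Stationary phase for a quadratic form \cite[Section 7.7]{H} gives
\begin{equation}\label{exp}
v_j\sim e^{i\tau(S_j+r)}|Y_j|^{-1/2}\Big(c_ja_j+\sum_{l\ge1}\tau^{-l}\mathcal P_{j,l}\,a_j\Big).
\end{equation}
Here $\mathcal P_{j,l}$ is a differential operator in $u$ of order at most $2l$, whose coefficients have $l'$th derivatives $O(\theta^{-C(l+l')})$. Each term, and each remainder, gains a factor $\theta^{-C}(\lambda w^2)^{-1}\le\theta^2$ over the preceding one. The gradient is treated in the same way.

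(c) Apply \eqref{exp} to $v_{j-1}$ and $v_j$ at $y=z(s_j(u))$. The phases agree, and so do the factors $|Y|=|s_j'\sin\vartheta_j|$. In the Neumann case there are additional factors $\mp i(\tau/\lambda)\sin\vartheta_j$. Inverting the formal series for $v_j$, we can write the matching condition as
\[
a_j=c_j''a_{j-1}+\sum_{l\ge1}\tau^{-l}\mathcal Q_{j,l}\,a_{j-1},
\]
where $c_j''$ is a constant of modulus one and $\mathcal Q_{j,l}$ satisfies the same bounds as $\mathcal P_{j,l}$. The inverse relation has the same form.

Iterate this relation, starting from the given amplitude. The term of order $\tau^{-l}$ in $a_j$ is a sum of at most $C_lN^l$ products of such operators, applied to $a$. Since $N\le\theta^{-1}$, this term lies in
\[
\big(\theta^{-C}\lambda^{-1}w^{-2}\big)^l\,\Sy(w)\subset\theta^l\Sy(w).
\]
We take $a_j$ to be an asymptotic sum of these terms. A prescribed value of $\B v_0$ is obtained by inverting \eqref{exp} once more.
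\end{proof}

By convexity and the bound $\sin\vartheta_j\ge\theta$, the $\theta^A$-neighbourhood of the line $y_j(0,\R)$ meets $\partial\Omega$ only within distance $\theta^{A-C}$ of the two ends of the chord. So, with the amplitudes in (c), only two contributions to $\B\sum_j v_j$ are not negligible: that of $v_0$ at the first point and that of $v_{N-1}$ at the last point.

\medskip
\noindent{\bf 3.2. Spectral multipliers and approximate solutions.}
The heat kernel of $L$ has Gaussian bounds \cite{O}. Hence Mihlin multipliers of $L$ are bounded on $L^p$ for $1<p<\infty$, and the operators $\phi(\sqrt L/\lambda)$ are uniformly bounded for $1\le p\le\infty$ \cite{DOS}. Together with elliptic regularity, the Gaussian bounds also give
\begin{equation}\label{bern}
\|\nabla^l\phi(\sqrt L/\lambda)f\|_\infty\lesssim\lambda^{l+2/p}\|f\|_p,\qquad l=0,1.
\end{equation}
By a dyadic decomposition, $\alpha_p(t)$ is the infimum of those $\alpha\ge0$ for which $\Lambda_p(\lambda)\lesssim\lambda^\alpha$ holds for every $\phi$ and all $\lambda\ge1$. Duality, complex conjugation and interpolation with $L^2$ give
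\begin{equation}\label{mono}
\alpha_p(t)=\alpha_{p'}(t)=\alpha_p(-t),\qquad
\frac{\alpha_q(t)}{1/2-1/q}\le\frac{\alpha_p(t)}{1/2-1/p}\quad(2<q\le p).
\end{equation}

\begin{lemma}\label{exact}
Let $U(t,y)=\int e^{-i\tau t}v(y,\tau)\,d\tau$, where $(\Delta+\tau^2)v=0$ and each $y$-derivative of $v$ is bounded by a power of $\lambda$. Suppose that $\phi(\tau/\lambda)=1$ on the support of $v$, and that $\B U$ is negligible on $[-\lambda^{-1/2},t+\lambda^{-1/2}]\times\partial\Omega$. Then
\[
U(0)-e^{it\sqrt L}\phi_1(\sqrt L/\lambda)U(t)\quad\text{and}\quad U(t)-e^{-it\sqrt L}\phi_1(\sqrt L/\lambda)U(0)
\]
are negligible in $\Omega$, for any $\phi_1\in C_0^\infty(0,\infty)$ that equals $1$ on the support of $\phi$.
\end{lemma}

\begin{proof}
Subtract a negligible function to make the boundary condition exact. By the energy inequality, on the given interval $U$ differs by $O(\lambda^{-\infty})$ in $L^2$ from an exact solution $W$.

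Convolve in time with the kernel that multiplies $e^{-i\tau t}$ by $\phi(\tau/\lambda)$. This kernel decays rapidly on the scale $1/\lambda$, and the convolution leaves $U$ unchanged. It turns $W$ into a function of the form $e^{-it'\sqrt L}\phi(\sqrt L/\lambda)f$. So $U(t')$ has this form for $0\le t'\le t$, up to $O(\lambda^{-\infty})$ in $L^2$. This proves both assertions in $L^2$. The derivatives are estimated by interpolation with their polynomial bounds.
\end{proof}

\section{The lower bound for the loss of derivatives}

\begin{proof}[Proof of Theorem~\ref{lower}]
We may assume that $t$ is large and positive. With $M$ as in Section 2.3, put
\[
q=2+M^{-1/2},\qquad m=\lceil(q-1)M/2\rceil .
\]
Then $M/2\le m<M$. By Lemmas~\ref{pass} and~\ref{fam}, there is a constant $C_0=C_0(\Omega)\ge3$ such that the family of $\gamma$ is $\theta$-tame in each passage, with $\theta=\ep^{C_0}$. We fix a large $A=A(\Omega)$, and put
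\[
w=\ep^m\theta^{3A},\qquad\lambda=\theta^{-A}w^{-2}=\ep^{-2m-7AC_0}.
\]
We apply Proposition~\ref{wkb} to one passage at a time. This keeps all exponents $C$ independent of $M$.

\medskip
\noindent\underline{Construction of the solution.}
Fix $\gamma\in\Gamma$, and normalize the eikonal of its family to vanish at $z(s^-)$. On the waist prescribe the amplitude $\chi(u_{M-m+1}/w)$. The change to the parameter $u_{M-m}$ has first derivative of size $\sim1$ and $l$th derivative $O(\ep^{1-l})$. So in both parameters the amplitude lies in $\Sy(w)$ and has size $\sim1$ at the origin.

Use Proposition~\ref{wkb}(c) to continue the wave in both directions. On a chord shared by two passages, we pass to the parameter of the farther one. By Lemma~\ref{fam}, this takes $\Sy(w')$ into $\ep^{1/2}\Sy(w'/\ep)$ when $w'\le\ep^2$. It multiplies the value at the origin by a factor $\sim\ep^{1/2}$.

There are $m-1$ such changes forwards and $M-m-1\le m-1$ backwards, so \eqref{par} holds in every passage. In the last passage the amplitudes are $O(\ep^{(m-1)/2})$. In the first passage, their values at the origin are $1+o(1)$ times constants of modulus $\sim\ep^{(M-m-1)/2}$.

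Let $v^\gamma$ be the sum of the waves \eqref{v} over all the chords. Fix a non-zero $\eta\in C_0^\infty(1,2)$ with $\eta\ge0$, and put
\[
U_\gamma(t',y)=\lambda^{-1}\int e^{-i\tau t'}v^\gamma(y,\tau)\,\eta(\tau/\lambda)\,d\tau.
\]
The two unmatched boundary contributions occur at a time $\le-c\ep$ and at a time $\ge t+c\ep$. By Proposition~\ref{wkb}(a), Lemma~\ref{exact} applies to $U_\gamma$.

By the pigeonhole principle, there is a set $\Gamma_0\subset\Gamma$ with $\#\Gamma_0\ge\ep^{C-M}$ whose central trajectories lie, at time $t$, in one disc of radius $\theta^A$. Let $\mathcal D$ be the concentric disc of radius $3\theta^A$. We put
\[
U=\sum_{\gamma\in\Gamma_0}c_\gamma U_\gamma,
\]
where the constants $c_\gamma$, of modulus one, are chosen next.

\medskip
\noindent\underline{Estimate at time $0$.}
At $(t',y)=(0,z(s^-))$, only the two chords adjacent to the starting point contribute to $U_\gamma$. Let $l=1$ in the Dirichlet case and $l=0$ in the Neumann case. By Proposition~\ref{wkb}(b), the leading terms of the two waves cancel in $\B v^\gamma$, and therefore add in $\partial_\nu^lv^\gamma$.

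The eikonal vanishes at this point, so there is no oscillation in $\tau$. Choose $c_\gamma$ so that $c_\gamma\partial_\nu^lU_\gamma(0,z(s^-))>0$. Then
\[
\lambda^{-l}\,\partial_\nu^lU(0,z(s^-))\gtrsim\ep^{C}\,\ep^{-M}\,\ep^{(M-m)/2}.
\]
Lemma~\ref{exact} and \eqref{bern} now give, for a suitable $\phi$,
\begin{equation}\label{zero}
\ep^{C-(M+m)/2}\lesssim\lambda^{2/q}\,\Lambda_q(\lambda)\,\|U(t)\|_q .
\end{equation}

\medskip
\noindent\underline{Estimate at time $t$.}
Now only the last chord contributes, and $U_\gamma(t)$ is negligible in $\Omega\setminus\mathcal D$. At the two ends of this chord, the angles have ratio $1+o(1)$. By Lemma~\ref{jac}(b), so do the derivatives $s_j'$. The affine function $Y_j(0,\cdot)$ therefore vanishes at the fraction $1/2+o(1)$ of the chord. At the fraction $3/4+o(1)$ it has modulus at least $\theta^3$.

Thus Proposition~\ref{wkb}(b) applies on the disc $3\mathcal D$. Let $T_\gamma(y)=S_j(u)+r$ be the phase there. Its gradient is the unit direction of the ray through $y$, and this ray has $|u_M|\le\ep^2$. Integration by parts in $\tau$ gives
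\[
|U(t,y)|\lesssim\ep^{m/2-C}\mathcal N(y)+O(\lambda^{-\infty}),\qquad \mathcal N=\sum_{\gamma\in\Gamma_0}\mathbf 1_{E_\gamma},
\]
where
\[
E_\gamma=\{y\in\mathcal D:\ |T_\gamma(y)-t|\le\delta\},\qquad\delta=(\ep\lambda)^{-1}.
\]
Clearly $|E_\gamma|\lesssim\delta$.

By Lemma~\ref{sep}, the directions $\nabla T_\gamma(y)$ are $\ep^{M+C}$-separated at every $y\in3\mathcal D$. They all lie within $o(1)$ of one direction. Their order is therefore independent of $y$, and we number them $\gamma_1,\gamma_2,\dots$ accordingly. The angle between $\nabla T_{\gamma_i}$ and $\nabla T_{\gamma_{i'}}$ then has a fixed sign and is at least $|i-i'|\ep^{M+C}$.

Two points of $\mathcal D$ on a level set of $T_{\gamma_i}$ are joined within $3\mathcal D$ by an arc of that level set. Along this arc $T_{\gamma_{i'}}$ is monotone, with derivative $\gtrsim|i-i'|\ep^{M+C}$ in modulus. By the coarea formula,
\[
|E_{\gamma_i}\cap E_{\gamma_{i'}}|\lesssim\frac{\delta^2\ep^{-M-C}}{|i-i'|},
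\qquad\text{and hence}\qquad \int\mathcal N(\mathcal N-1)\lesssim\delta^2\ep^{-2M-C}.
\]
Since $\mathcal N$ is an integer and $\mathcal N\le\ep^{-M}$, we have
\[
\mathcal N^q\le\mathcal N+2\ep^{-(q-2)M}\mathcal N(\mathcal N-1).
\]
Our choice of $m$ gives $\lambda\ge\ep^{-(q-1)M}$. Therefore
\[
\int\mathcal N^q\lesssim\ep^{-C}\big(\ep^{-M}\lambda^{-1}+\ep^{-qM}\lambda^{-2}\big)\lesssim\ep^{-C-M}\lambda^{-1},
\]
and so
\begin{equation}\label{timet}
\|U(t)\|_q\lesssim\ep^{m/2-C}\big(\ep^{-M}\lambda^{-1}\big)^{1/q}.
\end{equation}

\medskip
\noindent\underline{Conclusion.}
Combine \eqref{zero} and \eqref{timet}, and use $\ep^{-m}\ge\ep^C\lambda^{1/2}$. We obtain
\[
\Lambda_q(\lambda)\gtrsim\ep^C\big(\lambda\,\ep^{-M}\big)^{1/2-1/q}.
\]
Let $\ep\to0$. Since $2m=M+O(M^{1/2})$ and $1/2-1/q\ge M^{-1/2}/6$, we get
\[
\frac{\alpha_q(t)}{1/2-1/q}\ge1+\frac{M}{2m+7AC_0}-\frac{C}{M(1/2-1/q)}\ge2-\frac{C'}{\sqrt M},
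\]
where $C'$ depends only on $\Omega$. By \eqref{mono}, the theorem follows for $p\ge q$. For $2\le p<q$ it is trivial, because then $2|1/2-1/p|\le M^{-1/2}$. Duality gives the case $p<2$.
\end{proof}

\section{The upper bound at a fixed time}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $t>0$, and let $K(y,y')$ be the kernel of $e^{-it\sqrt L}\phi(\sqrt L/\lambda)$. By interpolation with $L^2$ and by \eqref{mono}, it suffices to prove that
\begin{equation}\label{goal}
\sup_{y\in\Omega}\int_\Omega|K(y,y')|\,dy'\lesssim\lambda^{1-c/(1+t)}.
\end{equation}
Let $T=t+2+2\operatorname{diam}\Omega$, and let $\theta_1=\ep^{CT}$ be the parameter of Lemma~\ref{all}. Put
\[
\theta=\theta_1^{C_1},\qquad w=\theta^{3A},\qquad\lambda=\theta^{-7A},
\]
where first $C_1$ and then $A$ are chosen large, depending only on $\Omega$. Thus $\ep=\lambda^{-c/T}$.

\medskip
\noindent\underline{Localization of the kernel.}
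Let $\operatorname{dist}(y',\partial\Omega)\ge\ep$. We claim that $K(y,y')=O(\lambda^{-\infty})$ unless some trajectory of length $t$ from $y'$ ends within $\theta^{A/2}$ of $y$.

We start from the free wave
\[
U_0(t',y)=(2\pi)^{-2}\int e^{i(y-y')\cdot\xi-it'|\xi|}\,\phi(|\xi|/\lambda)\,d\xi.
\]
It is negligible unless $|y-y'|$ is within $\theta^A$ of $|t'|$. By stationary phase in the angular variable, for $t'\ge-\ep/2$ and up to a negligible error,
\[
\B U_0(t',z(s))=\int e^{i\tau(|z(s)-y'|-t')}b(s,\tau)\,\phi(\tau/\lambda)\,d\tau .
\]
Here $b$ is bounded by a power of $\lambda$ and is a symbol in $\tau$, and each derivative in $s$ costs at most $\ep^{-C}$.

Split $b$ by a partition of unity into pieces supported in intervals $|s-s_0|\le w$, and fix one piece. Let $(s_0,\cos\vartheta_0)$ be the state of the ray from $y'$ that is reflected at $z(s_0)$. Follow this ray until the first reflection after length $t+1$. Put
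\[
S_\beta(s)=(s-s_0)\cos\vartheta_0+\tfrac12\beta(s-s_0)^2,\qquad 0\le\beta\le1,
\]
and consider the trajectories with initial states $(s,S_\beta'(s))$.

At $s=s_0$, each derivative $ds_j/ds$ is an affine function of $\beta$. Its coefficients form a row of a matrix with determinant one and entries $O(1/\theta_1)$, so one of them is $\gtrsim\theta_1$ in modulus. The set of $\beta$ for which $|ds_j/ds|\le\theta_1^3$ therefore has measure $O(\theta_1^2)$. There are at most $1/\theta_1$ reflections, so we can fix $\beta$ outside all these sets. For $|\nu'|\le\theta^{2A}$, the family with initial states $(s,S_\beta'(s)+\nu')$ is then $\theta$-tame.

Let $g=e^{i\tau|z(s)-y'|}b$ be the chosen piece. By Fourier inversion,
\[
g(s,\tau)=\chi\Big(\frac{s-s_0}w\Big)\frac\tau{2\pi}\iint e^{i\tau[S_\beta(s)-S_\beta(s')+\nu'(s-s')]}g(s',\tau)\,ds'\,d\nu'.
\]
The derivative of $|z(s')-y'|-S_\beta(s')$ is $O(\theta^{-C}w)$ on the support of $g$. Integration by parts in $s'$ shows that the region $|\nu'|>\theta^{2A}$ is negligible.

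For each remaining pair $(s',\nu')$, we cancel the boundary value by Proposition~\ref{wkb}(c). The initial state and the starting time of the resulting beam are within $O(\theta^{2A})$ of those of the reflected ray. By Lemma~\ref{all}, the central trajectory of the beam stays within $\theta^A$ of that ray.

Add all these beams to $U_0$, and call the sum $U$. It satisfies the hypotheses of Lemma~\ref{exact}. By Proposition~\ref{wkb}(a), the beams are negligible in $\Omega$ at time $0$. By finite propagation speed, $U_0(0)$ equals $\phi(\sqrt L/\lambda)\delta_{y'}$ up to a negligible error. Hence $K(\cdot,y')-U(t)$ is negligible, and the claim follows from Proposition~\ref{wkb}(a).

\medskip
\noindent\underline{Estimate of the measure.}
Fix $y\in\Omega$. Let $E$ be the set of points $y'$ with $\operatorname{dist}(y',\partial\Omega)\ge\ep$ from which some trajectory of length $t$ ends within $\theta^{A/2}$ of $y$. The final positions and directions of these trajectories can be covered by $O(\theta^{-A/2})$ balls of radius $\theta^{A/2}$.

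Apply Lemma~\ref{all} to the reversed trajectories. For final data in one ball, the corresponding reflection points and times differ by at most $\theta^{A/2-C}$. So the corresponding points $y'$ lie in a disc of radius $\theta^{A/2-C}$. Hence
\[
|E|\lesssim\theta^{A/2-2C}\le\ep
\]
if $A$ is large.

The set $\{\operatorname{dist}(y',\partial\Omega)<\ep\}$ also has measure $O(\ep)$. By \eqref{bern}, $\|K(y,\cdot)\|_2\lesssim\lambda$. The Cauchy--Schwarz inequality now bounds the integral in \eqref{goal} by $C\lambda\ep^{1/2}$. This completes the proof.
\end{proof}

\section{An application to Riesz means of the wave group}

\begin{proof}[Proof of Theorem~\ref{riesz}]
Let $\Psi$ be a smooth function with $\Psi(u)=0$ for $u\le1/2$ and $\Psi(u)=1$ for $u\ge1$. We use Sj\"ostrand's decomposition \cite{Sj} (see also \cite[Section 4]{CDLY}):
\[
\alpha\int_0^1(1-r)^{\alpha-1}e^{-iru}\,dr=C_\alpha\Psi(u)u^{-\alpha}e^{-iu}+F_\alpha(u),\qquad u\ge0.
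\]
Here $C_\alpha\ne0$, and $|F_\alpha^{(l)}(u)|\lesssim(1+u)^{-l}$ for all $l$. Hence $F_\alpha(t\sqrt L)$ is bounded on $L^p$.

The function $u^\alpha(1+u^2)^{-\alpha/2}$ and its reciprocal satisfy the Mihlin condition away from $u=0$. Any bounded function of $L$ with bounded support has finite rank and a smooth kernel. It follows that $I_\alpha(t)$ is bounded on $L^p(\Omega)$ if and only if $(I+L)^{-\alpha/2}e^{-it\sqrt L}$ is. The theorem now follows from Theorems~\ref{lower} and~\ref{upper}.
\end{proof}

\end{document}
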